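# Complete dispersive time delay of gravitational waves lensed in the strong field of a Kerr black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gravitational wave emitted near a massive black hole arrives with a frequency-dependent delay relative to geodesic propagation. This delay is quadratic in the wavelength. For such sources it has been computed numerically from the gravitational spin Hall equations, which are accurate only to linear order. We derive it instead from the linearized Einstein equations. For a quadrupolar source anywhere outside a Kerr black hole, and any image away from caustics, we obtain the complete coefficient in terms of elliptic integrals along the null geodesic. The spin of the wave adds a single integral, the affine length divided by the Carter constant. The result differs from the spin Hall prediction at leading order. For a nonrotating lens, it can have the opposite sign near alignment, it stays finite for distant sources, and its growth per loop around the lens is larger by a factor of $281/144$. For an inclined binary, the delay between the circular polarizations is quadratic rather than cubic in the wavelength, and it does not require a spinning lens.

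## I. INTRODUCTION

Gravitational waves (GWs) are observed coherently and at wavelengths of thousands of kilometers. They are therefore well suited to probing propagation beyond geometrical optics (GO). A natural setting is a hierarchical triple, in which a binary merges close to a much heavier black hole (BH) of mass $M$, for example in the inner disk of an active galactic nucleus [1]. Corrections to GO are then controlled by $\epsilon=1/(\omega M)$, where $\omega$ is the angular frequency.

At first order in $\epsilon$, circularly polarized wave packets drift away from null geodesics. This is the gravitational spin Hall effect (GSHE) [2,3]. Oancea, Stiskalek and Zumalacárregui [4] integrated the GSHE equations numerically between a fixed source and observer in Kerr. They found a dispersive delay $\beta M\epsilon^2$ and, for a spinning lens, a right-to-left delay of order $\epsilon^3$. They also found that the two main images have $\beta>0$ and $\beta<0$, in order of arrival, and that some observers lie in a blind spot. The ray equations have since been solved analytically to first order [5,6].

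An $\epsilon^2$ delay, however, is of the same order as the terms that these equations omit. It corresponds to a phase of order $1/\omega$, which the wave equation determines unambiguously.

Parts of this phase are known. Takahashi [7] obtained it for a scalar wave and a thin, weak lens. Higher-order transport equations were developed in Refs. [8–10], and Bruyère and Pitrou [11] solved the scalar one to second order in the lens mass. The closest work is by Almeida [12], who showed that the phase relative to a scalar wave scales with the square of the helicity. That work evaluates the difference in Schwarzschild, with source and observer at infinity, and leaves the Kerr case open. Full wave solutions [13–15] are numerical, while ray-traced waveforms [16] rely on GO.

Here we obtain the whole $1/\omega$ term in Kerr, for arbitrary deflection, source position and source orientation. The main result is Eq. (3.2), and Eq. (3.7) is its Schwarzschild form. It contains the results of Refs. [7,12] for a BH lens as limits, and it gives the rotation-dependent term left open in Ref. [12]. We also solve the boundary problem of Ref. [4] analytically in Schwarzschild, which shows what the ray equations miss.

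Section II sets up the wave problem. Section III gives the delay and compares it with the GSHE. Section IV discusses the range of validity, and Sec. V concludes. The longer calculations are in the appendices.

We set $G=c=1$. The spin of the field is $s=2$, but we keep it symbolic so that $s=0$ gives the scalar wave. All expansions are asymptotic as $\omega\to\infty$ at fixed geometry.

## II. METHODOLOGY

We express the waveform through a vacuum solution evaluated at the source, and then expand that solution in separated modes.

### A. Null geodesics and perturbation equations

In Boyer–Lindquist coordinates, let $x=\cos\theta$, $\Delta=r^2-2Mr+a^2$, $\zeta=r-iax$ and $\Sigma=|\zeta|^2$. A null geodesic with unit energy, axial angular momentum $\lambda$ and Carter constant $\eta$ obeys

$$
\begin{aligned}
\dot r^2&=R=F^2-\eta\Delta, & F&=r^2+a^2-a\lambda,\\
\dot\theta^2&=\Theta=\eta-G^2, & G&=\lambda/\sin\theta-a\sin\theta .
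\end{aligned}\tag{2.1}
$$

The dot denotes the derivative with respect to Mino time $\xi$, so $\Sigma\,d\xi$ is the affine length. We also write $\dot x^2=U=(1-x^2)\Theta$.

The direction of the ray in the Carter orthonormal frame is encoded in $w=u+iv$, where

$$
e^{u}=\frac{F+\dot r}{\sqrt{\eta\Delta}},\qquad e^{iv}=\frac{-\dot\theta+iG}{\sqrt\eta}. \tag{2.2}
$$

Differentiating gives

$$
\dot u=F'-\frac{F\Delta'}{2\Delta},\qquad \dot v=-G'=G\cot\theta+2a\cos\theta . \tag{2.3}
$$

Let $\delta\Psi_0,\dots,\delta\Psi_4$ be the perturbed Weyl scalars in the null tetrad of this frame, and set $\chi_n=\zeta^2\delta\Psi_{2-n}$. For $n=\pm s$ and $\chi_n=e^{i\omega(t-\lambda\phi)}P(r)S(\theta)$, the Teukolsky equation [17] becomes

$$
(\Delta P')'+\Big[\frac{\omega^2R}{\Delta}-2i\omega n\dot u-\frac{n^2\Delta'^2}{4\Delta}\Big]P=0, \tag{2.4a}
$$

$$
\frac{(\sin\theta\,S')'}{\sin\theta}+\big[\omega^2\Theta+2\omega n\dot v-n^2\cot^2\theta\big]S=0 . \tag{2.4b}
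$$

Here $\dot u$ and $\dot v$ stand for the functions in Eq. (2.3), and $\omega^2\eta-n$ is Teukolsky's radial separation constant.

The other components follow from the linearized Bianchi identities [18]. For $n=2,1,0,-1$,

$$
\sqrt\Delta\Big[\partial_r+\frac{i\omega F}{\Delta}-\frac{(n-1)\Delta'}{2\Delta}+\frac{2n-1}{\zeta}\Big]\chi_{n-1}
=\Big[\partial_\theta-\omega G+n\cot\theta-\frac{(2n-1)ia\sin\theta}{\zeta}\Big]\chi_n . \tag{2.5}
$$

We have dropped products of the background curvature with the metric perturbation and its first derivatives. For a perturbation of unit amplitude these are $O(\omega)$, whereas we use Eq. (2.5) only at orders $\omega^3$ and $\omega^2$.

### B. Source and observer

The observer is at future null infinity, in the direction $(\theta_{\rm obs},\phi_{\rm obs})$. The source is a compact, freely falling system. Its quadrupole $Q^{ij}$ couples to the tidal field $\mathcal E_{ij}$ through the action $-\frac12\int Q^{ij}\mathcal E_{ij}\,d\tau_{\rm src}$ [19].

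Since the linearized Einstein operator is self-adjoint [20], the observed circular polarizations are

$$
\tilde h_\pm(\omega)=\int h_\pm e^{i\omega t}dt\;\propto\;\int d\tau_{\rm src}\,Q^{ij}\mathcal E_{ij}[H_\pm]. \tag{2.6}
$$

The vacuum solution $H_\pm\propto e^{i\omega t}$ leaves as a unit, circularly polarized plane wave toward the observer, and it sends nothing through the future horizon. The remaining couplings of the quadrupole contain the background curvature. Like the gauge ambiguity of $\mathcal E_{ij}$, they are of relative order $\epsilon^2$.

We let $H_+$ be the polarization for which $\delta\Psi_4\neq0$ at infinity. Then $H_-(\omega)=\overline{H_+(-\omega)}$. The curvature of $H_+$ with the opposite duality obeys the conjugates of Eqs. (2.4) and (2.5) with zero data, so it vanishes to the order considered. Hence

$$
Q^{ij}\mathcal E_{ij}[H_+]=\sum_{n}Q_n\chi_n,\qquad q(w)\equiv\sum_{n=-s}^{s}Q_ne^{-nw}. \tag{2.7}
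$$

The five numbers $Q_n$ are linear in $Q^{ij}$ and depend on the source velocity. The function $q$ is the emission pattern. For a circular binary at rest in the Carter frame,

$$
q\propto e^{-2w}\big(1+e^{w+\bar w_L}\big)^4, \tag{2.8}
$$

where $w_L$ is the direction along the orbital axis in which this helicity is emitted most strongly.

### C. Sum over modes

The outgoing data of $H_+$ are a delta function on the sphere. By completeness of the spheroidal harmonics,

$$
\chi_{-s}\propto e^{i\omega t}\sum_{\ell m}e^{im(\phi-\phi_{\rm obs})}S_{\ell m}(\theta)S_{\ell m}(\theta_{\rm obs})P_{\ell m}(r), \tag{2.9}
$$

where the outgoing part of $P_{\ell m}$ is normalized to $r^{s-1}e^{-i\omega r_*}$.

We follow the standard semiclassical treatment of such sums [21,22], but keep one more order. The sum over $\ell$ is a contour integral in $\eta$ of $P$ times the Green function of Eq. (2.4b). Expanding that Green function in multiple reflections gives one term for each number of polar turning points. Poisson summation over $m=-\omega\lambda$ gives one term for each winding number. Inserting the Wentzel–Kramers–Brillouin (WKB) solutions of Appendix A, each term at the source takes the form

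$$
\chi_n\propto e^{i\omega t}\!\int\! d\lambda\,d\eta\;W e^{-nw}e^{i\omega T}\Big[1+\frac{i}{\omega}E_n+O(\omega^{-2})\Big]. \tag{2.10}
$$

The prefactor is a pure power of $\omega$ times a constant, and

$$
T=\lambda\,\Delta\phi+\int\frac{\dot r\,dr}{\Delta}+\int\dot\theta\,d\theta-r_*(r_{\rm obs}), \tag{2.11}
$$

$$
W=W_0\,(\dot\theta+iG)_{\rm obs}^{\,s},\qquad W_0=|\dot r_{\rm src}\dot x_{\rm src}\dot x_{\rm obs}|^{-1/2}. \tag{2.12}
$$

The integrals run from the source to $r_{\rm obs}\to\infty$ through all turning points, and $\Delta\phi$ includes the windings. The stationary points of $T$ are the connecting null geodesics, and $T$ is then the travel time.

At a stationary point, Appendix A gives

$$
E_n=E_{\rm sc}+nA_1+n^2A_2+sB_1+s^2B_2, \tag{2.13}
$$

with

$$
\begin{aligned}
E_{\rm sc}&=\tfrac12\,\mathrm{f.p.}\!\int\!\Big[R^{1/4}\partial_r\big(\Delta\,\partial_rR^{-1/4}\big)+U^{1/4}\partial_x\big((1-x^2)\partial_xU^{-1/4}\big)\Big]d\xi,\\
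A_1&=\Big[\frac{\Delta\dot u}{2\dot r^2}+\frac{i\dot v}{2\dot\theta^2}\Big]_{\rm src},\qquad
A_2=\frac1\eta\Big[\frac{\ddot r}{2\dot r}-\frac{\ddot x}{2\dot x}-\frac{\dot{\bar\zeta}}{\zeta}\Big]_{\rm src},\\
B_1&=-\Big[\frac{i\dot v}{2\dot\theta^2}\Big]_{\rm obs},\qquad
B_2=\frac1\eta\Big(\sigma+\Big[\frac{\ddot x}{2\dot x}\Big]_{\rm obs}+\Big[\frac{\dot{\bar\zeta}}{\zeta}\Big]_{\rm src}\Big).
\end{aligned}\tag{2.14}
$$

Here f.p. is the Hadamard finite part at the turning points, and $\sigma=\lim\big(\int\Sigma\,d\xi-r_{\rm obs}\big)$ is the regularized affine length.

### D. Quantifying the time delay

As in Ref. [4], we freeze the position of the source during emission. We also take the Fourier transform of $Q^{ij}$ to be a fixed tensor $\tilde Q^{ij}$ times a function of frequency. Each image then has the form

$$
\tilde h_\pm=\tilde h_\pm^{\rm GO}\Big[1+\frac{iC_\pm}{\omega}+O(\epsilon^2)\Big]. \tag{2.15}
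$$

The delay relative to the geodesic is the derivative of the additional phase with respect to $\omega$:

$$
\Delta\tau=-\frac{\mathrm{Re}\,C}{\omega^2}=\beta M\epsilon^2,\qquad \beta=-M\,\mathrm{Re}\,C . \tag{2.16}
$$

## III. RESULTS

### A. Time delay in Kerr

Let $T_{ab\dots}$ denote derivatives of $T$ with respect to $(\lambda,\eta)$ at fixed endpoints, and let $T^{ab}$ be the inverse Hessian. The stationary-phase expansion [23] replaces an amplitude $Y$ by $Y+(i/\omega)\mathcal L Y$, where

$$
\mathcal LY=\tfrac12\partial_a\big(T^{ab}\partial_bY\big)+Y\Big[-\tfrac18T^{ab}T^{cd}T_{abcd}+\big(\tfrac18T^{ab}T^{cd}T^{ef}+\tfrac1{12}T^{ad}T^{be}T^{cf}\big)T_{abc}T_{def}\Big]. \tag{3.1}
$$

We contract Eq. (2.10) with $Q_n$, so that each factor of $n$ becomes $-\partial_w$ acting on $q$. This gives the main result:

$$
\boxed{\,C_+=\frac{\mathcal L(Wq)}{Wq}+E_{\rm sc}+sB_1+s^2B_2+\frac{A_2\,\partial_w^2q-A_1\,\partial_wq}{q}\,}\tag{3.2}
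$$

It holds for every image that is off the caustics, $\det T_{ab}\neq0$, and has a nonzero GO amplitude, $q\ne0$. The separated variables are singular for exceptional rays, such as those with an endpoint at a turning point. There the value is obtained as a limit, since $C_+$ solves a regular transport equation along the ray.

Every integral in Eq. (3.2) is of a rational function of $r$ against $dr/\sqrt R$, or of $x$ against $dx/\sqrt U$, and is therefore elliptic. Setting $s=0$ and $q=1$ gives the coefficient of a scalar point source,

$$
C_{\rm sc}=\mathcal LW_0/W_0+E_{\rm sc},
$$

which is real. Beyond the integrals already present in $C_{\rm sc}$, the spin of the wave introduces only $s^2\sigma/\eta$.

#### 1. Dependence on the polarization

The coefficients in Eq. (2.10) do not depend on $\omega$ or on its sign. The relation $H_-(\omega)=\overline{H_+(-\omega)}$ therefore gives

$$
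C_-[\tilde Q]=\overline{C_+[\tilde Q^*]} . \tag{3.3}
$$

Suppose that $\tilde Q^{ij}$ is real up to an overall phase, as for a linear oscillator. Then $C_-=\bar C_+$, and the $\epsilon^2$ delay is the same for both helicities. This agrees with the absence of an $\epsilon^2$ right-to-left delay in Ref. [4]. The leading birefringence is instead in the amplitudes, whose ratio changes by the factor $1-2\,\mathrm{Im}\,C_+/\omega$.

For a binary, $\tilde Q^{ij}$ is not real, and the delays can differ at order $\epsilon^2$. Equation (3.11) gives an explicit case.

#### 2. Dependence on the BH spin

To isolate the effect of rotation, we send $r_{\rm src}\to\infty$ along a fixed ray. Then $u\to-\infty$, and $n=s$ dominates for any source with $Q_s\neq0$. We have $Wq\propto W_0e^{-isV}$, with $V=v_{\rm src}+v_{\rm obs}$. The terms linear in $s$ become purely imaginary, so

$$
\mathrm{Re}\,C-C_{\rm sc}=s^2\Big\{\frac{\sigma_\infty}{\eta}+\frac1{2\eta}\Big[\frac{\ddot x}{\dot x}\Big]_{\rm src}^{\rm obs}-\frac12T^{ab}\partial_aV\partial_bV\Big\}, \tag{3.4}
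$$

where $\sigma_\infty=\lim(\sigma-r_{\rm src})$.

For equatorial rays, $\eta=(\lambda-a)^2$. With $\Omega=\sqrt{\lambda^2-a^2}$ and total Mino time $\xi_{\rm tot}$, Appendix B reduces Eq. (3.4) to

$$
\mathrm{Re}\,C-C_{\rm sc}=s^2\Big[M\!\int\frac{d\xi}{r}+\frac{\Omega}{\eta}\cot\frac{\Omega\,\xi_{\rm tot}}{2}\Big]. \tag{3.5}
$$

For $a=0$ this is Eq. (VI.7) of Ref. [12], whose weak-deflection value at impact parameter $b$ is $-3\pi s^2M^2/(8b^3)$. For $M=0$ it vanishes at every $a$, as it must in flat spacetime.

The equatorial potential $R=r^4-\Omega^2r^2+2M\eta r$ is that of Schwarzschild with impact parameter $\Omega$ and mass $M\eta/\Omega^2$. Equation (3.5) is therefore $\Omega^2/\eta$ times the Schwarzschild value for those parameters. In particular,

$$
\mathrm{Re}\,C-C_{\rm sc}=-\frac{3\pi s^2M^2}{8}\frac{(\lambda-a)^2}{(\lambda^2-a^2)^{5/2}}+O(M^3). \tag{3.6}
$$

The leading term linear in the BH spin is $3\pi s^2M^2a_\perp/(4b^4)$, where $a_\perp$ is the component of the spin along the angular momentum of the ray. This term holds for any orientation. Reflection in the scattering plane reverses the other two components and exchanges the helicities, while $\mathrm{Re}\,C$ is the same for both helicities.

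### B. Time delay in Schwarzschild

For $a=0$ we can display the whole coefficient. Let $r$ be the source radius, and let $\psi$ be the emission angle from the outward radial direction in the static frame, so that $\sin\psi=b\sqrt{1-2M/r}/r$. Let $\Phi(b)$ be the angle swept by the ray. Primes in this subsection denote $\partial_b$ at fixed $r$, and we define

$$
j=1/\Phi',\qquad Y_n=b^{s+1/2}|\cos\psi|^{-1/2}\tan^n(\psi/2).
$$

Orient the frame so that $v=0$. Appendix B shows that $C_+$ is the average of the real numbers

$$
\begin{aligned}
C_n={}&-\frac{(jY_n')'}{2Y_n}-\frac{j''}{8}+\frac{j'^2-1}{24j}+\Big(s^2-\frac16\Big)\frac Mb\int\frac{d\Phi}{r}\\
&+\frac{(s^2+n^2-\frac14)\cos\Phi+2sn}{2b\sin\Phi}+D_n
\end{aligned}\tag{3.7}
$$

with weights proportional to $Q_n\tan^n(\psi/2)$. The integral is taken along the ray, and

$$
D_n=\frac{1-3M/r}{2r\cos^3\psi}\Big(\frac5{12}\sin^2\psi+n\cos\psi+n^2\cos^2\psi\Big)+\frac{2-5M/r}{12\,r\cos\psi}. \tag{3.8}
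$$

In flat spacetime $\Phi=\psi$ and $j=r\cos\psi$. Substitution gives $C_n=0$ for all $s$ and $n$, as required.

### C. Comparison with the spin Hall delay

For a static source and a distant observer, the GSHE equations can be solved through the order used in Ref. [4]. Appendix C gives

$$
\Delta\tau_{\rm GSHE}=-\frac{s^2}{2b\omega^2}\Big[\frac{(1+\cos^2\psi)\cos\Phi-2\cos\psi}{\sin\Phi}+\sqrt{1-\frac{2M}{r}}\sin\psi\cos\psi+\int\frac Mr(4-3\sin^2\psi)\,d\Phi\Big]. \tag{3.9}
$$

Inside the integral, $r$ and $\psi$ vary along the ray. We compare this with Eq. (3.7) in three regimes.

#### 1. Aligned source and observer

As $\Phi\to\pi$, the angular term dominates Eq. (3.7):

$$
C_n\simeq-\frac{(s-n)^2-\frac14}{2b(\pi-\Phi)} .
$$

Consider a binary that is face-on to the emitted ray. By Eq. (2.8), the weights form a binomial distribution in $n$, with mean $-s\cos\psi$ and variance $(s/2)\sin^2\psi$. Therefore

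$$
\Delta\tau\simeq\frac{s^2(1+\cos\psi)^2+\frac s2\sin^2\psi-\frac14}{2b\omega^2(\pi-\Phi)} . \tag{3.10}
$$

The same limit of Eq. (3.9) gives exactly the first term in the numerator. That term is positive for the first image ($\Phi<\pi$) and negative for the second, which explains the signs found in Ref. [4].

The ray equations miss the other two terms. One comes from the spread in angular momentum of the emitted wave, and the other from scalar diffraction. For $s=2$ they reverse the sign of the delay when $1+\cos\psi<(\sqrt7-2)/6$. This happens when the Einstein ring, seen from the source, has an angular radius below about $27^\circ$.

Next, let the orbital axis of the binary point at the BH. By Eqs. (2.8) and (3.3), one helicity has only $n=2$ and the other only $n=-2$. Their relative delay is $(C_2-C_{-2})/\omega^2$, so

$$
|\Delta\tau_{\rm R-L}|\simeq\frac{8}{b\,\omega^2|\pi-\Phi|}. \tag{3.11}
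$$

This is of order $\epsilon^2$, and the lens is not spinning.

Closer to the axis, the angular function of the $n$th component is $\pm J_{s-n}(\omega b|\pi-\Phi|)$, as in glory scattering [24]. The component $n=s$ survives on the axis. The wave therefore has no blind spot unless $Q_s=0$, in agreement with the bright spot found numerically in Ref. [25].

#### 2. Distant source

Let $r\to\infty$ at fixed $z=b/\sqrt{4Mr}$, with $Q_2\ne0$. Then $n=2$ dominates and $Y_2\propto b^{1/2}$. Moreover,

$$
\pi-\Phi\simeq\sqrt{4M/r}\,(z-1/z),\qquad j\simeq-\frac{rz^2}{1+z^2}.
$$

Equation (3.7) tends to

$$
C=\frac{4z^2-1}{12M(z^2-1)(z^2+1)^3}, \tag{3.12}
$$

which is Takahashi's point-lens coefficient [7].

In the same limit the bracket in Eq. (3.9) is $O(\sqrt{M/r})$, so the GSHE delay tends to zero. Weak-field diffraction and the spin Hall delay are thus contributions to one coefficient, with the same frequency dependence. The former dominates for distant sources.

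#### 3. Multiple loops

Let $r>3M$ and $y=b/b_c-1\to0^+$, where $b_c=3\sqrt3M$. Then

$$
\Phi=-\big(1+\tfrac5{18}y+\dots\big)\ln y+\text{analytic terms}
$$

[26]. The coefficient of the logarithm is a period of the elliptic integral, so it does not depend on $r$.

The $1/y$ poles cancel in $(j'^2-1)/(24j)$. Together with $-j''/8$, this term contributes $5\Phi/(216b_c)$ up to bounded terms. Also, $M\int d\Phi/r=\Phi/3+O(1)$. For $\sin\Phi$ bounded away from zero, we obtain

$$
C_n=\Big(\frac{s^2}{3}-\frac7{216}\Big)\frac{\Phi}{b_c}+O(1/M). \tag{3.13}
$$

The fundamental quasinormal mode provides an independent check. With $L=\ell+\frac12$, it obeys [27]

$$
b_c\,\omega=L-\frac i2+\Big(\frac7{216}-\frac{s^2}3\Big)\frac1L+O(L^{-2}).
$$

Solving for $L$ and forming $e^{iL\Phi}$ reproduces both coefficients in Eq. (3.13).

Equation (3.9) gives $s^2/6$ in place of the bracket in Eq. (3.13). Even the $s^2$ term is too small by a factor of two. For $s=2$, the ratio of the two slopes is $281/144$. Since the slope in Eq. (3.13) does not depend on $n$, no choice of emission pattern removes the discrepancy.

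### D. Waveform

The corrected waveform is the sum of Eq. (2.15) over images. The phase shift of each image is

$$
\frac{\mathrm{Re}\,C}{\omega}=-\beta\epsilon,\qquad \epsilon\approx0.016\Big(\frac{40\,\rm Hz}{f}\Big)\Big(\frac{5\times10^4M_\odot}{M}\Big), \tag{3.14}
$$

where $f=\omega/2\pi$. By Eq. (3.13), each additional loop around a Schwarzschild BH asymptotically changes $\beta$ by $-1.57$.

Two points matter when comparing with the waveforms of Ref. [4]. First, the phase is the integral of the delay over $\omega$. It equals $-\omega\Delta\tau$, which is opposite in sign to the product $\omega\Delta\tau$ used there. Second, Eqs. (3.9) and (3.10) share their $s^2$ term only if the expansion parameter of the ray equations is $1/(2\pi fM)$. Reference [4] uses $1/(fM)$, which makes the delay at a given $f$ larger by $(2\pi)^2$.

## IV. DISCUSSION

### A. Higher-order contributions

Equation (3.2) is the exact coefficient of $1/\omega$ in the WKB series of an image. We have not established uniform bounds on the remainder. The expansion requires $|C|\ll\omega$ and well-separated stationary points. Near alignment this means $\omega b|\pi-\Phi|\gg1$, and for looping rays it means $\omega(b-b_c)\gg1$.

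We have not computed the $\epsilon^3$ delay. At that order the quadrupole couples to the background curvature, so a more detailed source model is needed.

The results do not contradict the first-order displacements predicted by the GSHE equations. They show that these equations do not determine the second-order arrival time.

### B. Source motion

Freezing the source is needed only to turn the result into a delay. Equation (3.2) describes the integrand of Eq. (2.6) at each event, for any source velocity. For an orbiting binary, one keeps the integral along the worldline. It then supplies the Doppler and aberration effects, which can be much larger than the correction derived here.

### C. Detection prospects

The phase in Eq. (3.14) scales as $1/f$, so it remains degenerate with a graviton-mass term in a single image, as noted in Ref. [4]. However, $\beta$ depends on the orientation of the binary, and its sign is not fixed by the order of arrival. The smaller value of $\epsilon$ reduces the signal, while its persistence for distant sources enlarges the region in which it occurs. Event rates should be recomputed with both changes, which we have not attempted.

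## V. CONCLUSION

We have derived the complete first correction to GO for each image of a quadrupolar GW source lensed by a Kerr BH. It gives the dispersive delay in closed form and accounts for the $1/f^2$ law found numerically in Ref. [4].

The spin Hall rays capture the part of this delay associated with the mean angular momentum of the wave near alignment. They omit the scalar diffraction term, the dependence on the emission pattern, and part of the $s^2$ term itself. These contributions are of the same order and can change the sign. The emission pattern also produces a right-to-left delay one order earlier than the ray equations predict.

Equations (3.5) and (3.7) are parameter-free predictions for the high-frequency limit of numerical wave solutions such as those of Refs. [13–15].

## APPENDIX A: FIRST-ORDER PHASE OF THE MODES

### 1. Radial and angular solutions

Insert

$$
P=|\dot r|^{-1/2}\exp\Big(-nu-i\omega\!\int\!\frac{\dot r\,dr}{\Delta}+\frac{ip}{\omega}\Big),\qquad
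S=|\dot x|^{-1/2}\exp\Big(-inv-i\omega\!\int\!\dot\theta\,d\theta+\frac{i\tilde p}{\omega}\Big) \tag{A1}
$$

into Eqs. (2.4). The orders $\omega^2$ and $\omega$ cancel. The order $\omega^0$ gives

$$
2\dot p=-R^{1/4}\partial_r(\Delta\partial_rR^{-1/4})+n\frac{d}{d\xi}\frac{\Delta\dot u}{\dot r^2}+n^2\Big(\frac{\Delta'^2}{4\Delta}-\frac{\Delta\dot u^2}{\dot r^2}\Big), \tag{A2}
$$

$$
2\dot{\tilde p}=-U^{1/4}\partial_x\big((1-x^2)\partial_xU^{-1/4}\big)+in\frac{d}{d\xi}\frac{\dot v}{\dot\theta^2}+n^2\Big(\frac{\dot v^2}{\dot\theta^2}+\cot^2\theta\Big). \tag{A3}
$$

The $n^2$ terms simplify. Using $R'=2FF'-\eta\Delta'$ and $R''=2F'^2+4F-2\eta$,

$$
\frac{\Delta'^2}{4\Delta}-\frac{\Delta\dot u^2}{\dot r^2}=\frac{4F'^2-R'^2/R}{4\eta}=\frac1\eta\frac{d}{d\xi}\frac{\ddot r}{\dot r}+1-\frac{2F}{\eta}. \tag{A4}
$$

For the angular term, we use

$$
\frac{d}{d\xi}\frac{GG'}{\dot\theta}=\frac{\eta G'^2}{\Theta}+GG'',\qquad
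GG''=\frac{d}{d\xi}(\dot\theta\cot\theta)+\frac{\eta}{\sin^2\theta}+2aG\sin\theta ,
$$

together with $\ddot x/\dot x=\dot\theta\cot\theta-GG'/\dot\theta$. This gives

$$
\frac{\dot v^2}{\dot\theta^2}+\cot^2\theta=-\frac1\eta\frac{d}{d\xi}\frac{\ddot x}{\dot x}-1-\frac{2aG\sin\theta}{\eta}. \tag{A5}
$$

At a stationary point, the radial and polar Mino times agree. The constants $\pm1$ then cancel, and $F+aG\sin\theta=\Sigma$ produces the affine length.

At a simple turning point, the two WKB branches are connected by continuation around that point in the complex plane [28]. In Mino time this is a small detour around a pole. The integrands are even about the pole, so there is no residue and the integral equals its finite part.

### 2. Normalization

For $n=-s$, Eq. (A1) behaves as $(4/\eta)^{s/2}r^{s-1}e^{-i\omega r_*}$ at infinity. The normalization in Eq. (2.9) therefore supplies a factor $\eta^{s/2}$ and fixes $p(\infty)=0$. At infinity, $\Delta\dot u/\dot r^2\to0$ and $\ddot r/(2\dot r)-r\to0$.

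Equation (2.4b) is real. Each term of its Green function is thus $S(\theta_{\rm src})\bar S(\theta_{\rm obs})$ divided by the Wronskian of $S$ and $\bar S$. With $\mathrm{Im}\,\tilde p=n\dot v/(2\dot\theta^2)$, that Wronskian has modulus

$$
2|\omega|\Big(1-\frac{2\,\mathrm{Im}\,\tilde p}{\omega}\Big)\Big(1+\frac{n\dot v}{\omega\dot\theta^2}\Big)=2|\omega|\big[1+O(\omega^{-2})\big].
$$

The observer contributes $|\dot x|^{-1/2}e^{-isv}$, which combines with $\eta^{s/2}$ to give Eq. (2.12). The first-order phase is

$$
E_{-s}=p_{\rm src}+\tilde p_{\rm src}-\overline{\tilde p}_{\rm obs}.
$$

Integrating Eqs. (A2)–(A5) gives Eq. (2.13) for $n=-s$.

### 3. The remaining components

At leading order, Eq. (2.5) gives $\chi_{n-1}/\chi_n=e^{w}$. At the next order it gives

$$
\eta\,(E_{n-1}-E_n)=(F+\dot r)X_r+(\dot\theta+iG)X_\theta, \tag{A6}
$$

where

$$
X_r=\partial_r\ln\frac{(F+\dot r)^{1-n}}{|\dot r|^{1/2}}+\frac{2n-1}{\zeta},\qquad
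X_\theta=\partial_\theta\ln\frac{[(\dot\theta+iG)\sin\theta]^n}{|\dot x|^{1/2}}-\frac{(2n-1)ia\sin\theta}{\zeta}.
$$

With $2\eta\Delta\dot u=FR'-2F'R$ and $G'+G\cot\theta=-2ax$, the two terms are

$$
(F+\dot r)X_r=-\frac{\eta\Delta\dot u}{2\dot r^2}-(2n-1)\Big[r+\frac{\ddot r}{2\dot r}-\frac{F+\dot r}{\zeta}\Big], \tag{A7}
$$

$$
(\dot\theta+iG)X_\theta=-\frac{i\eta\dot v}{2\dot\theta^2}-(2n-1)\Big[iax-\frac{\ddot x}{2\dot x}+\frac{ia\sin\theta\,(\dot\theta+iG)}{\zeta}\Big]. \tag{A8}
$$

Since $\Sigma/\zeta=\bar\zeta$, their sum is $-\eta[A_1+(2n-1)A_2]$. This proves Eq. (2.13) for all $n$. The coefficient $A_1$ found here agrees with the one obtained independently from the Teukolsky equation.

## APPENDIX B: SPECIAL CONFIGURATIONS

### 1. Equatorial rays

Use $\kappa=\eta-(\lambda-a)^2$ as a variable in place of $\eta$, and let $\kappa\to0$. Then

$$
x\simeq\frac{\sqrt\kappa}{\Omega}\sin\Gamma,\qquad \dot\Gamma=\Omega,\qquad \frac{\ddot x}{\dot x}\simeq-\Omega\tan\Gamma .
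$$

Write $\tilde\Phi=\Gamma_{\rm obs}-\Gamma_{\rm src}=\Omega\xi_{\rm tot}$. At fixed endpoints,

$$
\partial_\kappa v\simeq-\frac{1}{2(\lambda-a)\dot x},\qquad T_{\kappa\kappa}\simeq-\frac{\sin\tilde\Phi}{4\Omega\,\dot x_{\rm src}\dot x_{\rm obs}} .
$$

The other entries of the Hessian are bounded, and $\partial_\lambda v=O(\sqrt\kappa)$. Hence

$$
-\tfrac12T^{ab}\partial_aV\partial_bV\to\frac{\Omega}{2\eta}\Big(2\cot\frac{\tilde\Phi}{2}+\tan\Gamma_{\rm obs}-\tan\Gamma_{\rm src}\Big).
$$

The tangents cancel against the second term of Eq. (3.4). Finally, the identity

$$
\frac{d}{d\xi}\frac{\dot r}{r}=r^2-\frac{M\eta}{r} \tag{B1}
$$

gives $\sigma_\infty=M\eta\int d\xi/r$, and Eq. (3.5) follows.

### 2. Schwarzschild

Place the observer on the axis and the source at polar angle $\gamma$. Only one $m$ contributes. The angular functions are the Wigner functions $d^\ell_{s,-n}(\gamma)$, with weight $2\ell+1$.

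Set $L=\ell+\frac12=\omega b$. The function $\sqrt{\sin\gamma}\,d^\ell_{s,-n}$ solves a Schrödinger equation with energy $L^2$ and potential $(s^2+n^2-\frac14+2sn\cos\gamma)/\sin^2\gamma$. Its WKB branches are

$$
L^{-1/2}\exp\Big\{\pm i\Big[L\gamma+\frac{(s^2+n^2-\frac14)\cos\gamma+2sn}{2L\sin\gamma}\Big]\Big\}\big[1+O(L^{-2})\big], \tag{B2}
$$

up to constant factors. Matching to $J_{s+n}(L\gamma)$ at small $\gamma$ shows that there is no additional constant at order $1/L$. The correction is odd and $2\pi$-periodic in $\gamma$, so after Poisson summation $\gamma$ can be replaced by $\Phi$.

The angular operator in Eq. (2.5) now acts as multiplication by $\sqrt{L^2-(n-\frac12)^2}=L[1+O(L^{-2})]$. Only Eq. (A7) therefore contributes to the recursion.

The separation constant is $\omega^2\eta=L^2-s^2-\frac14$. Replacing $\eta$ by $b^2$ in the radial action adds $(s^2+\frac14)\xi_{\rm tot}/2$ to the first-order phase, and its $s^2$ part cancels the constant in Eq. (A4). The radial phase becomes

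$$
\mathrm{f.p.}\!\int\!\Big[\tfrac12R^{1/4}\partial_r(\Delta\partial_rR^{-1/4})+\tfrac18\Big]d\xi+\frac{n\Delta\dot u}{2\dot r^2}+\frac{n^2}{b^2}\Big(\frac{\ddot r}{2\dot r}-\frac{\dot r}{r}\Big)+\frac{s^2}{b^2}\Big(\sigma+\frac{\dot r}{r}\Big). \tag{B3}
$$

We have $\dot r=r^2\cos\psi$ and $d\Phi=b\,d\xi$. The $n$ and $n^2$ terms are then $D_n-D_0$. By Eq. (B1), the last term is $s^2(M/b)\int d\Phi/r$.

Direct differentiation verifies

$$
\tfrac12R^{1/4}\partial_r(\Delta\partial_rR^{-1/4})+\tfrac18=-\frac{1}{24\cos^2\psi}-\frac{M}{6r}-\dot D_0 . \tag{B4}
$$

Since $\mathrm{f.p.}\int d\xi/\cos^2\psi=\Phi'$, the first term of Eq. (B3) equals

$$
-\frac{1}{24j}-\frac{M}{6b}\int\frac{d\Phi}{r}+D_0 .
$$

The remaining integral over $b$ has amplitude $Y_n$, because $e^{-u}=\tan(\psi/2)$. The second derivative of its phase is $-1/j$. In one dimension, Eq. (3.1) reduces to

$$
\mathcal LY=-\tfrac12(jY')'+Y\Big(\frac{j'^2}{24j}-\frac{j''}{8}\Big).
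$$

Adding the contributions gives Eq. (3.7).

## APPENDIX C: SPIN HALL DELAY IN SCHWARZSCHILD

The GSHE equations [2,3] are

$$
\frac{dx^\mu}{d\tau}=p^\mu+\frac{S^{\mu\beta}p^\nu\nabla_\nu t_\beta}{p\cdot t},\qquad \frac{Dp_\mu}{d\tau}=-\tfrac12R_{\mu\nu\alpha\beta}p^\nu S^{\alpha\beta}.
$$

We take $t^\alpha$ to be the static observer field and $p$ to have unit Killing energy. The spin is then $s/\omega$ along the direction of the momentum, $\cos\psi\,\hat{\boldsymbol r}+\sin\psi\,\hat{\boldsymbol t}$. Let $\hat{\boldsymbol k}=\hat{\boldsymbol r}\times\hat{\boldsymbol t}$ and $N=\sqrt{1-2M/r}$.

Both the anomalous velocity and the curvature force point along $\hat{\boldsymbol k}$. Consequently $t$, $r$ and $\psi$ evolve exactly as on a null geodesic with some impact parameter $b$, and the spin affects only the angular position. We parametrize the ray by the angle $\Phi$ of that geodesic. The frame then rotates with angular velocity $\hat{\boldsymbol k}$ plus an in-plane term linear in $s/\omega$.

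With $\nu=s/(\omega b)$, the total angular momentum is

$$
\boldsymbol J=b\big[\hat{\boldsymbol k}+\nu(\cos\psi\,\hat{\boldsymbol r}+N\sin\psi\,\hat{\boldsymbol t})\big].
$$

It is conserved at first order [3]. Its second-order rate of change is a cross product of two in-plane vectors, and so lies along $\hat{\boldsymbol k}$. The direction of $\boldsymbol J$ is therefore constant up to $O(\nu^3)$.

Using $d\cos\psi/d\Phi=(1-3M/r)\sin\psi/N$, first-order conservation gives

$$
\frac{d\hat{\boldsymbol r}}{d\Phi}=\hat{\boldsymbol t}-\nu\frac{M\sin\psi}{rN}\hat{\boldsymbol k}.
$$

Relative to the axis $\boldsymbol J$, the ray has latitude $\nu\cos\psi$ and an azimuth $\varphi$ that obeys

$$
\frac{d\varphi}{d\Phi}-1=\frac{\nu^2}{2}\Big[\cos^2\psi-\Big(1-\frac{4M}{r}\Big)\sin^2\psi\Big]
=\frac{\nu^2}{2}\Big[\frac Mr(4-3\sin^2\psi)-\frac{d}{d\Phi}(N\sin\psi\cos\psi)\Big]. \tag{C1}
$$

At infinity $\psi=0$. By the spherical law of cosines, the angle between the endpoints, continued with the windings, is

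$$
\gamma=\Delta\varphi+\frac{\nu^2}{2}\,\frac{(1+\cos^2\psi)\cos\Phi-2\cos\psi}{\sin\Phi}+O(\nu^3). \tag{C2}
$$

Along the family of geodesics between fixed radii, $dT=b\,d\Phi$. At fixed $\gamma$, the delay is thus $-b(\gamma-\Phi)$. Together with Eqs. (C1) and (C2), this gives Eq. (3.9).

## References

[1] P. Peng and X. Chen, Mon. Not. R. Astron. Soc. **505**, 1324 (2021).

[2] L. Andersson, J. Joudioux, M. A. Oancea, and A. Raj, Phys. Rev. D **103**, 044053 (2021).

[3] A. I. Harte and M. A. Oancea, Phys. Rev. D **105**, 104061 (2022).

[4] M. A. Oancea, R. Stiskalek, and M. Zumalacárregui, Phys. Rev. D **109**, 124045 (2024), arXiv:2209.06459.

[5] V. P. Frolov, arXiv:2410.19413; V. P. Frolov and A. Koek, arXiv:2503.19208.

[6] M. A. Oancea, arXiv:2610.08428.

[7] R. Takahashi, Astron. Astrophys. **423**, 787 (2004), arXiv:astro-ph/0402165.

[8] A. I. Harte, Gen. Relativ. Gravit. **51**, 14 (2019).

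[9] G. Cusin and M. Lagos, Phys. Rev. D **101**, 044041 (2020).

[10] Z. Li, S. Hou, and W. Zhao, arXiv:2607.24091.

[11] E. Bruyère and C. Pitrou, arXiv:2601.10239.

[12] C. A. S. Almeida, arXiv:2611.23706.

[13] K. Kubota, S. Arai, H. Motohashi, and S. Mukohyama, arXiv:2408.03289.

[14] J. S. Santos and L. Vujeva, arXiv:2610.18958.

[15] G. Braga and R. Jimenez, arXiv:2612.01409.

[16] B. C. Seymour, F. Feleppa, L. Vujeva, and J. Samsing, arXiv:2611.29638.

[17] S. A. Teukolsky, Astrophys. J. **185**, 635 (1973).

[18] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford University Press, 1983), Chap. 9.

[19] W. D. Goldberger and A. Ross, Phys. Rev. D **81**, 124015 (2010).

[20] R. M. Wald, Phys. Rev. Lett. **41**, 203 (1978).

[21] M. V. Berry and K. E. Mount, Rep. Prog. Phys. **35**, 315 (1972).

[22] Y. Nambu and S. Noda, Class. Quantum Grav. **33**, 075011 (2016), arXiv:1502.05468.

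[23] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 7.7.5.

[24] R. A. Matzner, C. DeWitt-Morette, B. Nelson, and T.-R. Zhang, Phys. Rev. D **31**, 1869 (1985).

[25] Z. Li, S. Hou, and W. Zhao, arXiv:2512.23933.

[26] S. V. Iyer and A. O. Petters, Gen. Relativ. Gravit. **39**, 1563 (2007).

[27] S. R. Dolan and A. C. Ottewill, Class. Quantum Grav. **26**, 225003 (2009).

[28] J. L. Dunham, Phys. Rev. **41**, 713 (1932); F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 11.
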